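\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Rational}{{\mathbb Q}}
\newcommand{\Integral}{{\mathbb Z}}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\Sft}{{\widetilde{\mathrm{SL}}(2,\Real)}}
\newcommand{\PSL}{{\mathrm{PSL}(2,\Real)}}
\newcommand{\wind}{{\mathrm{wind}}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\SV}{{\mathrm{SV}}}
\newcommand{\CSV}{{\mathrm{CSV}}}

\title[Seifert volume and finite quotients]{Seifert volume of 3--manifolds\\ and finite quotients of their groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

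\begin{document}

\begin{abstract}
The Seifert volume of a closed orientable aspherical $3$--manifold depends only on its fundamental group. We show that it is not determined by the finite quotients of that group, whereas the covering Seifert volume is.

The counterexamples are graph manifolds that resemble lens spaces, and their Seifert volume is computed explicitly. Finite quotients detect neither the vanishing of the Seifert volume nor the existence of a nonzero degree map onto a Seifert geometric manifold. Moreover, arbitrarily many manifolds can share their finite quotients while none of them dominates another.
\end{abstract}

\maketitle

\section{Introduction}

Brooks and Goldman \cite{BG} attach to every closed orientable $3$--manifold $M$ a number $\SV(M)\in[0,+\infty)$, called the Seifert volume. It is the largest absolute volume of a representation of $\pi_1(M)$ in the group $\Sft\times_\Integral\Real$. Its main use is to restrict mapping degree, since every map $f\colon M'\to M$ satisfies
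\begin{equation}\label{degree}
\SV(M')\geq|\deg(f)|\cdot\SV(M).
\end{equation}
The Seifert volume need not be multiplicative under finite covers. A multiplicative version is the \emph{covering Seifert volume} of \cite{DLSW17}, with values in $[0,+\infty]$:
$$\CSV(M)=\sup\left\{\SV(M')/[M':M]\colon M'\mbox{ a finite cover of }M\right\}.$$
For aspherical manifolds, both numbers are invariants of the fundamental group. The purpose of this paper is to decide whether they can be read from the finite quotients of that group, or equivalently, from its profinite completion $\widehat{\pi_1(M)}$.

Much is known about the information that the profinite completion retains. Wilton and Zalesskii show that it detects the Thurston geometry and the JSJ decomposition \cite{WZ17,WZ19}. Liu shows that it determines a finite-volume hyperbolic $3$--manifold up to finite ambiguity \cite{Liu}. It does not always determine the manifold. There are counterexamples among torus bundles, due to Stebe and Funar \cite{Funar}, and among Seifert fiber spaces of Euler number zero, due to Hempel \cite{Hempel14}. Those manifolds all have zero Seifert volume. In the Seifert geometry itself, where the Seifert volume is positive, the profinite completion does determine the manifold, by Wilkes \cite{Wilkes17}. So the volume cannot distinguish any of the above pairs.

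The closest earlier work is Wilkes's profinite classification of graph manifolds \cite{Wilkes18}, which produces non-geometric pairs with the same finite quotients. We compute the Seifert volume for a family of this kind and find that it varies. We then show that the discrepancy always disappears for the covering Seifert volume. Our results leave one case undecided: we do not determine whether $\SV$ itself is a profinite invariant among manifolds with hyperbolic pieces.

\subsection{Summary of results}

Our examples depend on a residue class, much as lens spaces do.

\begin{example}[Lens-like graph manifolds]\label{example}
Let $p,q\geq2$ be coprime integers, and let $a$ be a unit modulo $pq$. Consider Seifert fiber spaces over the disk with two cone points of orders $p$ and $q$. Such a space has two distinguished slopes on its boundary, the fiber and the null-homologous longitude. We glue two of these spaces so that the fiber of each becomes the longitude of the other. The Seifert invariants of the first piece are recorded by $a$, and they determine those of the second (see Section \ref{Sec-topology}). The result is a closed orientable graph manifold
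$$M(p,q;a),$$
whose first homology is cyclic of order $pq$.
\end{example}

Denote by $\|j\|$ the distance from an integer $j$ to $pq\Integral$, and write $t_+=\max\{t,0\}$.

\begin{theorem}\label{main}
Let $p,q\geq 2$ be coprime, and set $F=pq-p-q$. The following statements hold as $a$ ranges over the units modulo $pq$.
\begin{itemize}
\item \emph{(Finite covers)}. The maximal abelian cover of $M(p,q;a)$ does not depend on $a$.
\item \emph{(Finite quotients)}. The profinite completion of $\pi_1(M(p,q;a))$ does not depend on $a$.
\item \emph{(Seifert volume)}.
$$\SV(M(p,q;a))=\frac{8\pi^2}{pq}\cdot\max_{0<j<pq}\,(F-\|j\|)_+\cdot(F-\|aj\|)_+.$$
\end{itemize}
\end{theorem}

The second statement is an instance of Wilkes's classification, and we include a short proof. The third statement has the following consequences. Recall that a manifold \emph{dominates} another if it maps onto it with nonzero degree.

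\begin{corollary}\label{vanishing}
The groups of $M(2,5;1)$ and $M(2,5;3)$ have isomorphic profinite completions, while
$$\SV(M(2,5;1))=\frac{16\pi^2}{5},\qquad \SV(M(2,5;3))=0.$$
The first manifold dominates a closed manifold with the Seifert geometry, and the second does not.
\end{corollary}

\begin{corollary}\label{many}
For every $n$, there are $n$ closed orientable aspherical $3$--manifolds whose groups have isomorphic profinite completions, such that any two of their Seifert volumes differ by at least $4\pi^2$, and none of them dominates another.
\end{corollary}

By contrast, the two manifolds in a geometric pair of Stebe--Funar or of Hempel cover each other. The covering Seifert volume behaves differently from the Seifert volume.

\begin{theorem}\label{covering}
Let $M$ and $M'$ be closed orientable aspherical $3$--manifolds. If their fundamental groups have isomorphic profinite completions, then $\CSV(M)=\CSV(M')$.
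\end{theorem}

\subsection{Ingredients of proofs}

The volume of a representation of a graph manifold group is given by a formula of Derbez, Liu, and Wang \cite{DLW}, in terms of the winding numbers of the fibers. For $M(p,q;a)$, this formula reduces to the product of the areas of two hyperbolic triangles, one for each piece. The triangles share a vertex, and the rotations about that vertex differ by taking an $a$--th power. A large volume requires both rotations to be small, which is an archimedean condition on $a$.

Finite quotients cannot see that condition. The absolute Galois group of $\Rational$ acts on the profinite completion of the base orbifold group, and raises the boundary element to an arbitrary invertible power. Applying this action to one piece only changes $a$ at will. This use of the Galois action is due to Wilkes \cite{Wilkes18}.

For Theorem \ref{covering}, the known profinite classifications reduce the problem to graph manifolds whose charges all vanish. We show that these virtually dominate one fixed manifold of infinite covering Seifert volume.

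\subsection{Organization}

Sections \ref{Sec-volume} and \ref{Sec-topology} are preliminary. The former concerns volume of representations, and the latter constructs the manifolds and identifies their common cover. The other two statements of Theorem \ref{main} are proved in Sections \ref{Sec-computation} and \ref{Sec-profinite}. In Section \ref{Sec-degree}, we derive Corollaries \ref{vanishing} and \ref{many}. In Section \ref{Sec-covering}, we prove Theorem \ref{covering}.

\section{Volume of Seifert representations}\label{Sec-volume}

\subsection{Winding numbers}

Write $G=\Sft\times_\Integral\Real$. This is the quotient of $\Sft\times\Real$ that identifies the center of $\Sft$ with $\Integral\subset\Real$. There is a central extension
$$0\longrightarrow\Real\longrightarrow G\longrightarrow\PSL\longrightarrow1,$$
and we denote the image of $g\in G$ in $\PSL$ by $\bar g$.

The group $\Sft$ acts on the universal cover of the projective line. We normalize the translation number so that it takes the value $1$ on the central element $1\in\Integral$. Adding the $\Real$--coordinate extends it to a continuous, conjugation-invariant function
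$$\wind\colon G\to\Real.$$
This is the essential winding number of \cite[Section 2]{DLW}. An elliptic element of $\PSL$ is called a \emph{rotation by} $\theta$ if its lifts to $\Sft$ have winding number $\theta$ modulo $\Integral$. It turns the hyperbolic plane about its fixed point through the angle $2\pi\theta$, in a fixed sense.

We use two properties of the winding number.
\begin{itemize}
\item[(W1)] Every element of $\PSL$ has exactly one lift to $G$ with any prescribed real winding number.
\item[(W2)] If $\bar g$ and $\bar h$ commute, then $\wind(gh)=\wind(g)+\wind(h)$.
\end{itemize}
The first holds because the central element $t\in\Real$ shifts winding numbers by $t$. For the second, recall that the centralizer of a nontrivial element of $\PSL$ is a one-parameter subgroup. So $g$ and $h$ commute, and the translation number is additive on commuting elements.

For $X,Y\in\PSL$, define
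$$\tau(X,Y)=\wind(xy)-\wind(x)-\wind(y),$$
where $x,y\in G$ are any lifts. The value does not depend on the lifts, and it vanishes if $X$ and $Y$ commute.

\subsection{Hyperbolic triangles}

The next lemma is classical; compare \cite{JN}.

\begin{lemma}\label{triangle}
Suppose that $X,Y\in\PSL$ do not commute, and that $X$, $Y$, and $XY$ have finite order. Then there are a sign $\epsilon=\pm1$ and numbers $u,v,t>0$ with $u+v+t<1$, such that $X$, $Y$, and $XY$ are rotations by $\epsilon u$, $\epsilon v$, and $-\epsilon t$, respectively, and
$$\tau(X,Y)=\epsilon\cdot(1-u-v-t).$$
Conversely, given any such $\epsilon,u,v,t$ and any rotation $Z$ by $-\epsilon t$, there are rotations $X$ and $Y$ by $\epsilon u$ and $\epsilon v$ with $XY=Z$ and with this value of $\tau(X,Y)$.
\end{lemma}

\begin{proof}
The rotations $X$ and $Y$ are nontrivial and have distinct centers $A$ and $B$. Let $R$ be the reflection in the line $AB$. Write $X=R_AR$ and $Y=RR_B$, where $R_A$ and $R_B$ are reflections in other lines through $A$ and $B$. Since $XY=R_AR_B$ is a nontrivial rotation, these two lines meet at a point $C$. Let $\pi u,\pi v,\pi t$ be the angles of the triangle $ABC$. Then $X$, $Y$, and $(XY)^{-1}$ turn through twice these angles, all in the same sense $\epsilon$.

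Take the lifts $x,y\in\Sft$ with winding numbers $\epsilon u$ and $\epsilon v$. Then $\wind(xy)+\epsilon t$ is an integer that depends continuously on the triangle. Shrink the triangle to a point, so that its angles tend to those of a Euclidean triangle. In the limit, $x$ and $y$ commute and $u+v+t=1$, so the integer equals $\epsilon$. This gives the formula for $\tau$.

For the converse, take a triangle with the prescribed angles and orientation, and conjugate the resulting pair so that $XY=Z$.
\end{proof}

\subsection{The volume formula}

For a closed oriented $3$--manifold $M$ and a representation $\rho\colon\pi_1(M)\to G$, we denote the volume by $\vol(M,\rho)$, normalized as in \cite{DLW}. Then $\SV(M)$ is the maximum of $|\vol(M,\rho)|$ over all $\rho$. For any map $f\colon M'\to M$,
\begin{equation}\label{natural}
\vol(M',\rho\circ f_*)=\deg(f)\cdot\vol(M,\rho).
\end{equation}
See \cite{DLSW19} for the general theory.

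A closed oriented graph manifold is called \emph{formatted} if its JSJ graph $(V,E)$ is simplicial and every piece $J_v$ is given an oriented Seifert fibration over an oriented $2$--orbifold. Denote by $f_v$ the ordinary fiber of $J_v$. For an edge $\{v,w\}$, denote by $b_{v,w}\neq0$ the algebraic intersection number of $f_v$ and $f_w$ on the corresponding torus. The \emph{charge} $k_v$ is the Euler number of the closed Seifert fiber space obtained by filling $J_v$ along the adjacent fibers.

\begin{theorem}[{\cite[Theorem 5.2]{DLW}}]\label{formula}
Let $M$ be a formatted graph manifold, and let $\rho\colon\pi_1(M)\to G$ be any representation. Set $\xi_v=\wind(\rho(f_v))$. Then
$$\vol(M,\rho)=4\pi^2\cdot\left(\sum_{v\in V}k_v\xi_v^2-2\sum_{\{v,w\}\in E}\frac{\xi_v\xi_w}{b_{v,w}}\right).$$
\end{theorem}

\section{Topology of lens-like graph manifolds}\label{Sec-topology}

\begin{notation}
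Fix coprime integers $p,q\geq2$, and write
$$b=pq,\qquad F=pq-p-q.$$
For integers $\alpha$ coprime to $p$ and $\beta$ coprime to $q$, denote by $J(\alpha,\beta)$ the oriented Seifert fiber space over the disk with fundamental group
$$\left\langle x,y,f\mid f\mbox{ is central},\ x^p=f^\alpha,\ y^q=f^\beta\right\rangle,$$
whose peripheral subgroup has the basis $s=xy$ and $f$. Set
$$a=\alpha q+\beta p,\qquad l=s^bf^{-a}.$$
\end{notation}

The integer $a$ is coprime to $b$, and every integer coprime to $b$ arises in this way. Replacing $x$ and $y$ by $xf^i$ and $yf^j$ changes $\alpha$ and $\beta$ by $pi$ and $qj$, and leaves $f$ and $l$ unchanged. So the space, with these two oriented slopes, depends only on $a$ modulo $b$.

The $2\times2$ minors of the abelianized relations are $\pm pq$, $\pm p\beta$, and $\pm q\alpha$, which have no common factor. Hence $H_1(J(\alpha,\beta))\cong\Integral$, with
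\begin{equation}\label{homology}
x\mapsto\alpha q,\qquad y\mapsto\beta p,\qquad f\mapsto b,\qquad s\mapsto a.
\end{equation}
In particular, the peripheral subgroup surjects onto $H_1$, with kernel generated by $l$.

Given $a$ coprime to $b$, choose integers $\bar a$ and $c$ with $a\bar a+bc=1$. Take spaces $J_\pm=J(\alpha_\pm,\beta_\pm)$ with invariants $a_+=a$ and $a_-=\bar a$. Glue their boundaries by
\begin{equation}\label{gluing}
s_-=s_+^{\bar a}f_+^{c},\qquad f_-=s_+^{b}f_+^{-a}.
\end{equation}
The gluing matrix has determinant $-1$, so the result is a closed oriented manifold $M(p,q;a)$. It follows from (\ref{gluing}) that
\begin{equation}\label{swap}
f_-=l_+,\qquad f_+=l_-,
\end{equation}
and these relations determine the gluing. The manifold is aspherical, with JSJ pieces $J_+$ and $J_-$. Filling $J_\pm$ along $l_\pm$ gives a Seifert fiber space over the sphere with infinite first homology, and hence with Euler number zero. Thus both charges vanish. The fibers have intersection number $\pm b$.

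Let $\Sigma_g$ be the compact orientable surface of genus $g$ with one boundary component, and set
$$W_g=\partial(\Sigma_g\times\Sigma_g)=(\Sigma_g\times S^1)\cup(S^1\times\Sigma_g).$$

\begin{proposition}\label{cover}
The group $H_1(M(p,q;a))$ is cyclic of order $b$. The maximal abelian cover of $M(p,q;a)$ is homeomorphic to $W_g$, where $2g-1=F$. The fibers of its two pieces project homeomorphically onto $f_+$ and $f_-$.
\end{proposition}

\begin{proof}
Let $T$ be the JSJ torus. By the Mayer--Vietoris sequence and (\ref{swap}), the first homology is $\pi_1(T)/\langle f_+,f_-\rangle\cong\Integral/b\Integral$. Over each piece, the maximal abelian cover is the connected cover defined by reducing (\ref{homology}) modulo $b$.

In this quotient $f$ is trivial, while $x$, $y$, and $s$ have orders $p$, $q$, and $b$. So the cover of the piece is an oriented circle bundle over a surface with one boundary component. The surface has Euler characteristic $b(1/p+1/q-1)=-F$, so the cover is $\Sigma_g\times S^1$. Its peripheral subgroup is $\langle f_+,f_-\rangle$. The curve $\partial\Sigma_g$ is primitive in that subgroup and projects to a null-homologous curve, so it is the fiber of the other piece, up to sign. The signs can be removed by reflections of the factors.
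\end{proof}

\section{Seifert volume of lens-like graph manifolds}\label{Sec-computation}

In this section, we prove the formula for the Seifert volume in Theorem \ref{main}. Write $M=M(p,q;a)$. For a representation $\rho\colon\pi_1(M)\to G$, denote by $\bar\rho$ the induced representation in $\PSL$, and set
$$\xi_\pm=\wind(\rho(f_\pm)),\qquad \tau_\pm=\tau\left(\bar\rho(x_\pm),\bar\rho(y_\pm)\right).$$

\begin{lemma}\label{product}
For every representation $\rho$, we have $\xi_\mp=b\tau_\pm$, and
$$|\vol(M,\rho)|=\frac{8\pi^2}{b}\cdot|\xi_+\xi_-|=\frac{8\pi^2}{b}\cdot|b\tau_+|\cdot|b\tau_-|.$$
\end{lemma}

\begin{proof}
By (W2), the winding numbers of $\rho(x_\pm)$ and $\rho(y_\pm)$ are $\alpha_\pm\xi_\pm/p$ and $\beta_\pm\xi_\pm/q$. Hence
$$\wind(\rho(s_\pm))=\tau_\pm+a_\pm\xi_\pm/b.$$
Since $f_\mp=s_\pm^bf_\pm^{-a_\pm}$, we obtain $\xi_\mp=b\tau_\pm$. Now apply Theorem \ref{formula} with zero charges.
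\end{proof}

\begin{lemma}\label{upper}
If $\vol(M,\rho)\neq0$, there is an integer $j$, not divisible by $b$, such that
$$|b\tau_-|\leq F-\|j\|,\qquad |b\tau_+|\leq F-\|aj\|.$$
\end{lemma}

\begin{proof}
By Lemma \ref{product}, both $\tau_\pm$ are nonzero. So the image of each $\pi_1(J_\pm)$ in $\PSL$ is nonabelian. It centralizes $\bar\rho(f_\pm)$, which must therefore be trivial. It follows that the orders of $\bar\rho(x_\pm)$, $\bar\rho(y_\pm)$, and $\bar\rho(s_\pm)$ divide $p$, $q$, and $b$, respectively. None of these elements is trivial.

Thus $\bar\rho(s_-)$ is a rotation by $j/b$, with $j$ not divisible by $b$. By (\ref{gluing}), the element $\bar\rho(s_+)=\bar\rho(s_-)^a$ is a rotation by $aj/b$. Apply Lemma \ref{triangle} to the pair $\bar\rho(x_-),\bar\rho(y_-)$. The resulting numbers satisfy $u\geq1/p$, $v\geq1/q$, and $t\geq\|j\|/b$. Hence
$$|b\tau_-|=b\cdot(1-u-v-t)\leq F-\|j\|.$$
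The other inequality is obtained in the same way.
\end{proof}

\begin{lemma}\label{lower}
Let $j$ be an integer with $0<\|j\|<F$ and $\|aj\|<F$. Then some representation $\rho$ achieves equality in both estimates of Lemma \ref{upper}.
\end{lemma}

\begin{proof}
Let $Z_-$ be a rotation by $j/b$, and let $Z_+=Z_-^a$. Apply the converse part of Lemma \ref{triangle} to $Z_-$ and to $Z_+$, with $u=1/p$ and $v=1/q$. Take $t=\|j\|/b$ and $t=\|aj\|/b$, respectively, with the appropriate signs. We obtain factorizations $Z_\pm=X_\pm Y_\pm$ with $X_\pm^p=Y_\pm^q=1$, such that the numbers $\tau_\pm=\tau(X_\pm,Y_\pm)$ have the required absolute values.

Set $\xi_\mp=b\tau_\pm$. Define $\rho(f_\pm)$ to be the central element $\xi_\pm$. Define $\rho(x_\pm)$ and $\rho(y_\pm)$ to be the lifts of $X_\pm$ and $Y_\pm$ with winding numbers $\alpha_\pm\xi_\pm/p$ and $\beta_\pm\xi_\pm/q$.

All defining relations of $\pi_1(M)$ hold in $\PSL$. By (W1), it remains to check that they hold for winding numbers. This is immediate for the relations of the pieces. For the gluing relations, we have
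$$\wind(\rho(s_+))=\frac{\xi_-+a\xi_+}{b},\qquad \wind(\rho(s_-))=\frac{\xi_++\bar a\xi_-}{b}.$$
Since $a\bar a+bc=1$, it follows that
$$\bar a\cdot\wind(\rho(s_+))+c\xi_+=\wind(\rho(s_-)),\qquad b\cdot\wind(\rho(s_+))-a\xi_+=\xi_-.$$
By (W2), these are the two relations (\ref{gluing}).
\end{proof}

Lemmas \ref{product}, \ref{upper}, and \ref{lower} together prove the third statement of Theorem \ref{main}.

\section{Finite quotients of lens-like graph manifolds}\label{Sec-profinite}

In this section, we prove the second statement of Theorem \ref{main}, by the method of Wilkes \cite{Wilkes18}.

Let $\widehat{F}_2$ be the free profinite group on $x$ and $y$. The absolute Galois group of $\Rational$ acts on $\widehat F_2$, viewed as the geometric fundamental group of the projective line minus three points. It acts on the conjugacy classes of the three puncture loops through the cyclotomic character, which is surjective. This gives the following standard fact; see \cite{Ihara}.

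\begin{theorem}\label{Galois}
For every $\kappa\in\Zhat^\times$, there is a continuous automorphism $\sigma$ of $\widehat F_2$ such that $\sigma(x)$ is conjugate to $x^\kappa$, $\sigma(y)$ is conjugate to $y^\kappa$, and $\sigma(xy)=(xy)^\kappa$.
\end{theorem}

\begin{lemma}\label{piece}
Let $J=J(\alpha,\beta)$ and $J'=J(\alpha',\beta')$ have invariants $a$ and $a'$. Suppose that $\kappa,\lambda\in\Zhat^\times$ satisfy $\lambda a\equiv\kappa a'$ modulo $b$. Then there is an isomorphism $\widehat{\pi_1(J)}\to\widehat{\pi_1(J')}$ such that
$$f\mapsto(f')^\lambda,\qquad l\mapsto(l')^\kappa,\qquad s\mapsto(s')^\kappa(f')^\nu$$
for some $\nu\in\Zhat$.
\end{lemma}

\begin{proof}
Reducing the hypothesis modulo $p$ and modulo $q$, we find $i,j\in\Zhat$ with
$$\lambda\alpha-\kappa\alpha'=pi,\qquad\lambda\beta-\kappa\beta'=qj.$$
Both completions are quotients of $\widehat F_2\times\Zhat$, whose second factor is generated by $f$. With $\sigma$ as in Theorem \ref{Galois}, consider the endomorphism of this product given by
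$$x\mapsto\sigma(x)f^i,\qquad y\mapsto\sigma(y)f^j,\qquad f\mapsto f^\lambda.$$
It is an automorphism, since it is one on the factor $\Zhat$ and on the quotient $\widehat F_2$.

The relator $x^pf^{-\alpha}$ goes to $\sigma(x)^pf^{-\kappa\alpha'}$, which is conjugate to $(x^pf^{-\alpha'})^\kappa$. Since $\kappa$ is a unit, this element has the same closed normal closure as $x^pf^{-\alpha'}$. The same applies to the other relator. So the automorphism descends to an isomorphism of the completions.

The image of $s$ is as asserted, with $\nu=i+j$. Finally, $b\nu=\lambda a-\kappa a'$, so $l=s^bf^{-a}$ goes to $(s')^{\kappa b}(f')^{-\kappa a'}=(l')^\kappa$.
\end{proof}

Now let $M=M(p,q;a)$ and $M'=M(p,q;a')$, with JSJ tori $T$ and $T'$. Choose $\mu\in\Zhat^\times$ with $\mu a\equiv a'$ modulo $b$. Then $\bar a\equiv\mu\bar a'$ modulo $b$. We apply Lemma \ref{piece} to the positive pieces with $(\kappa,\lambda)=(1,\mu)$, and to the negative pieces with $(\kappa,\lambda)=(\mu,1)$.

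For each sign, the formulas for the images of $s_\pm$ and $f_\pm$ define an isomorphism
$$\psi_\pm\colon\widehat{\pi_1(T)}\to\widehat{\pi_1(T')},$$
compatible with the isomorphism of the corresponding pieces. By (\ref{swap}), both $\psi_+$ and $\psi_-$ send $f_+$ to $(f'_+)^\mu$, and $f_-$ to $f'_-$. These two elements generate a closed subgroup of index $b$, and $\Zhat^2$ is torsion-free. Therefore $\psi_+=\psi_-$.

We have thus identified the diagram
$$\widehat{\pi_1(J_+)}\longleftarrow\widehat{\pi_1(T)}\longrightarrow\widehat{\pi_1(J_-)}$$
with its primed counterpart. By the van Kampen theorem and the universal property of completion, $\widehat{\pi_1(M)}$ is the pushout of this diagram among profinite groups. Hence $\widehat{\pi_1(M)}\cong\widehat{\pi_1(M')}$.

Together with Proposition \ref{cover} and Section \ref{Sec-computation}, this finishes the proof of Theorem \ref{main}.

\section{Application to mapping degree}\label{Sec-degree}

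\begin{lemma}\label{small}
If $a\geq1$ is coprime to $b$ and $(a+1)^2\leq b$, then
$$\SV(M(p,q;a))=\frac{8\pi^2}{b}\cdot(F-1)(F-a).$$
\end{lemma}

\begin{proof}
The hypothesis implies $a\leq F$ and $\|a\|=a$. So the asserted value is attained at $j=1$ in Theorem \ref{main}.

Any other nonzero term has the form $(F-|j|)(F-|k|)$, where $0<|j|,|k|<F$ and $k\equiv aj$ modulo $b$. If $k=aj$, then $|k|\geq a$. Otherwise,
$$b\leq|k-aj|\leq(a+1)\cdot\max\{|j|,|k|\},$$
so the maximum is at least $a+1$. In either case, the term is at most $(F-1)(F-a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanishing}]
Here $b=10$ and $F=3$. The value for $a=1$ is given by Lemma \ref{small}. For $a=3$, a nonzero term would require $j\equiv\pm1$ or $\pm2$ modulo $10$. Then $\|3j\|$ equals $3$ or $4$, so every term vanishes. Closed manifolds with the Seifert geometry have positive Seifert volume \cite{BG}. By (\ref{degree}), none of them is dominated by $M(2,5;3)$.

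We construct a target for $M=M(2,5;1)$. Take both pieces to be $J(1,-2)$, so that (\ref{gluing}) reads $s_-=s_+$ and $f_+f_-=s_+^{10}$. Let $N$ be the filling of $J(1,-2)$ along $s^5f^{-1}$. Then
$$\pi_1(N)=\left\langle x,y,f\mid f\mbox{ is central},\ x^2=f,\ y^5=f^{-2},\ (xy)^5=f\right\rangle.$$
The base of $N$ is the hyperbolic orbifold $S^2(2,5,5)$, and its Euler number is $\pm1/10$. So $N$ has the Seifert geometry, and it is aspherical. Erasing the signs from the generators defines a homomorphism $\pi_1(M)\to\pi_1(N)$, which is induced by a map $h\colon M\to N$.

Take $X$ and $Y$ as in Lemma \ref{triangle}, with $\epsilon=1$ and $(u,v,t)=(1/2,1/5,1/5)$. Lift them to $G$ with winding numbers $1/2$ and $-2/5$. Since $\tau(X,Y)=1/10$, the product of the lifts has winding number $1/5$. Sending $f$ to the central element $1$, we obtain a representation $\rho$ of $\pi_1(N)$, by (W1) and (W2). Its pull-back has $\xi_+=\xi_-=1$, and hence nonzero volume, by Lemma \ref{product}. By (\ref{natural}), the degree of $h$ is nonzero.
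\end{proof}

\begin{proposition}\label{rigid}
Suppose $pq>6$. Then every map $M(p,q;a)\to M(p,q;a')$ of nonzero degree is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $h\colon M\to M'$ be such a map. It lifts to the maximal abelian covers, which have the same covering degree. By Proposition \ref{cover}, we obtain a self-map of $W_g$ of degree $\pm\deg(h)$. Since $F>1$, Lemma \ref{small} gives
$$\SV(W_g)\geq b\cdot\SV(M(p,q;1))>0.$$
So (\ref{degree}) forces $\deg(h)=\pm1$, and $h$ is surjective on fundamental groups.

The induced map of profinite completions is then a surjection between isomorphic, finitely generated profinite groups. Such a surjection is injective \cite[Proposition 2.5.2]{RZ}. As $\pi_1(M)$ is residually finite \cite{Hempel87}, the map $h$ induces an isomorphism of fundamental groups. Both manifolds are aspherical, so $h$ is a homotopy equivalence.
\end{proof}

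\begin{proof}[Proof of Corollary \ref{many}]
Choose primes $q>p>\max\{n,4\}$, and take the manifolds $M(p,q;a)$ for $a=1,\dots,n$. Their groups have isomorphic profinite completions, by Theorem \ref{main}. Lemma \ref{small} applies to all of them, so consecutive Seifert volumes differ by $8\pi^2(F-1)/b>4\pi^2$. In particular, no two of them are homotopy equivalent. By Proposition \ref{rigid}, none dominates another.
\end{proof}

\section{Covering Seifert volume and finite quotients}\label{Sec-covering}

In this section, we prove Theorem \ref{covering}. We use the following facts about the covering Seifert volume.
\begin{itemize}
\item[(C1)] It is multiplicative under finite covers, and it satisfies the inequality (\ref{degree}). Both properties follow from (\ref{degree}) by pulling back covers.
\item[(C2)] It is infinite for manifolds of positive simplicial volume \cite{DLSW17}.
\item[(C3)] It is zero for geometric manifolds that carry neither the hyperbolic nor the Seifert geometry, since their finite covers all have zero Seifert volume (see \cite[Section 1]{DLW}).
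\item[(C4)] It is infinite for $W_g$, whenever $g\geq1$ \cite[Example 1.2, with $m=0$]{DLW}.
\end{itemize}

We say that a non-geometric graph manifold has \emph{product pieces} if every JSJ piece is the product of a circle with an orientable surface of negative Euler characteristic. Every non-geometric graph manifold has a finite cover with product pieces \cite[Proposition 4.4]{LW}, and the property passes to further finite covers. Charges are defined for these manifolds as before.

\begin{lemma}\label{chargeless}
Let $M$ be a closed orientable non-geometric graph manifold with product pieces. If all its charges vanish, then $\CSV(M)=+\infty$.
\end{lemma}

\begin{proof}
By (C1) and (C4), it suffices to find a finite cover that dominates $W_2$.

Passing to a cover induced by a cover of the JSJ graph, we may assume that $M$ is formatted and that its graph is bipartite. Call the two classes of vertices positive and negative. Let $n$ be a positive common multiple of the intersection numbers $b_{v,w}$.

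By \cite[Lemma 11.3]{DLW}, there is a fixed integer $r$ with the following property. For arbitrarily large $m$, some formatted cover of $M$ has degree $m^2r$ on every piece and is characteristic of degree $m^2$ on every JSJ torus. Such a cover leaves the intersection numbers unchanged. It multiplies charges and valences by $r$, and multiplies the Euler characteristics of the base surfaces by $mr$. We may therefore assume, in addition, that every base surface has genus at least $2n$.

Write $\pi_1(W_2)=P_+*_AP_-$. Here $P_\pm=\pi_1(\Sigma_2)\times\langle h_\pm\rangle$, and $A$ is the free abelian group on $h_+$ and $h_-$, which we write additively. The element $h_\mp$ is a product of two commutators in $P_\pm$.

Fix an edge of the JSJ graph of $M$, with positive end $v_+$ and negative end $v_-$. Define $\eta\colon V\to A$ by $\eta(v_\pm)=nh_\pm$, and by $\eta(v)=0$ at all other vertices. On the torus of an edge $\{v,w\}$, the two fibers generate a subgroup whose index divides $n$. So there is a unique homomorphism from the group of that torus to $A$ that sends $f_v$ to $\eta(v)$ and $f_w$ to $\eta(w)$.

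We extend these homomorphisms over the pieces. Let $v$ be a positive vertex, and let $s_{v,w}$ be the boundary curves of a section of $J_v$. With the usual orientation conventions,
$$f_w=a_{v,w}f_v+b_{v,w}s_{v,w},\qquad \sum_w\frac{a_{v,w}}{b_{v,w}}=k_v=0.$$
The images of the curves $s_{v,w}$ therefore add up to
$$\sum_w\frac{\eta(w)}{b_{v,w}}=jh_-,\qquad\mbox{for some integer }j\mbox{ with }|j|\leq n.$$
This element is a product of at most $2n$ commutators in $P_+$. Moreover, $\eta(v)$ is central in $P_+$. By the assumption on the genus, the boundary homomorphisms extend to a homomorphism $\pi_1(J_v)\to P_+$. The groups of the negative pieces map to $P_-$ in the same way. Sending the stable letters of the graph of groups to the identity, we obtain a homomorphism $\pi_1(M)\to\pi_1(W_2)$. It is induced by a map $\phi\colon M\to W_2$.

By Proposition \ref{cover}, the manifold $W_2$ covers $M(2,5;1)$. So Lemma \ref{lower} provides a representation $\rho\colon\pi_1(W_2)\to G$ for which both numbers $\xi_\pm=\wind(\rho(h_\pm))$ are nonzero. Theorem \ref{formula} gives
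$$\vol(M,\rho\circ\phi_*)=-\frac{8\pi^2n^2\xi_+\xi_-}{b_{v_+,v_-}}\neq0.$$
By (\ref{natural}), the degree of $\phi$ is nonzero.
\end{proof}

We collect the profinite results that are needed.

\begin{theorem}[Wilton--Zalesskii, Wilkes]\label{known}
Let $M$ and $M'$ be closed orientable aspherical $3$--manifolds whose groups have isomorphic profinite completions.
\begin{enumerate}
\item If $M$ is geometric, then $M'$ has the same geometry \cite{WZ17}.
\item If $M$ is non-geometric, then $M$ has a hyperbolic JSJ piece if and only if $M'$ does \cite{WZ19,Wilkes18}.
\item If $M$ is Seifert fibered with nonzero Euler number, then $M'$ is homeomorphic to $M$ \cite{Wilkes17}.
\item If $M$ and $M'$ are non-homeomorphic non-geometric graph manifolds with product pieces, then all their charges vanish \cite[Section 10]{Wilkes18}. (Charges are called total slopes there.)
\end{enumerate}
\end{theorem}

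\begin{proof}[Proof of Theorem \ref{covering}]
If $M$ is hyperbolic or has a hyperbolic piece, the same holds for $M'$, and both values are infinite by (C2). If $M$ has the Seifert geometry, the manifolds are homeomorphic. If $M$ has any other geometry, both values are zero by (C3).

In the remaining case, both are non-geometric graph manifolds. Identify their profinite completions. Each manifold has a finite cover with product pieces, which corresponds to an open subgroup. The intersection of these two subgroups determines covers $M_1\to M$ and $M'_1\to M'$ of the same degree. Both covers have product pieces, and their groups have isomorphic profinite completions.

By Theorem \ref{known}, either $M_1$ and $M'_1$ are homeomorphic, or all their charges vanish. In the second situation, Lemma \ref{chargeless} applies to both. So $\CSV(M_1)=\CSV(M'_1)$ in either situation, and (C1) gives $\CSV(M)=\CSV(M')$.
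\end{proof}

\end{document}
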